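\documentclass[twoside,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\newcommand{\He}{\mathscr H_\varepsilon}
\newcommand{\Sa}{\mathscr S_\alpha}

\title{The Helfrich Dirichlet Problem for Two Coaxial Circles\\
-- Rotational symmetry and uniqueness of minimisers --}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We minimise the Willmore functional plus $\varepsilon\ge0$ times the area among surfaces which are clamped along two coaxial circles of radius $\alpha$ at distance $2$. For $\alpha\ge\alpha_m\approx1.895$, where a catenoid minimises area, Deckelnick, Doemeland and Grunau found a minimiser among even graphs of revolution for every $\varepsilon$, and they asked about uniqueness. We prove that in this whole range their surface is the unique minimiser among \emph{all} compact immersed surfaces with these boundary data. Nothing is assumed about symmetry, genus, orientability or connectedness, and the Willmore case $\varepsilon=0$ is included. The threshold is sharp: for every $\alpha<\alpha_m$ the statement fails when $\varepsilon$ is large. The proof rests on a calibration built from the dilations of the solution.
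\end{abstract}

\section{Introduction}

For a compact surface $S$ immersed in $\mathbb R^3$ and a weight $\varepsilon\ge0$ we consider the Helfrich energy
$$
\He(S):=\mathscr W(S)+\varepsilon\mathscr A(S)=\int_SH^2\diff S+\varepsilon\int_S\diff S ,
$$
where $H$ is the average of the principal curvatures. It describes a fluid membrane under tension \cite{Helfrich}. We prescribe Dirichlet data: the boundary consists of two circles of radius $\alpha$ around the $x$-axis in the planes $x=\pm1$, and $S$ leaves them parallel to the axis.

There are two kinds of existence results for such problems. Sch\"atzle \cite{Schaetzle}, Eichmann \cite{Eichmann} and Da Lio, Palmurella and Rivi\`ere \cite{dLPR} treat general boundary curves. They obtain possibly branched surfaces, whose shape remains unknown. Much more can be said if one admits only surfaces of revolution with an even profile $u:[-1,1]\to(0,\infty)$. With $K$ the Gauss curvature, one is then led to
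\begin{equation}\label{bvp}
\Delta_SH+2H(H^2-K)-2\varepsilon H=0\ \text{ in }(-1,1),\qquad u(\pm1)=\alpha,\quad u'(\pm1)=0 .
\end{equation}
This problem was solved for $\varepsilon=0$ in \cite{DDG} and studied for $\varepsilon>0$ in \cite{Scholtes,DDoG}. Deckelnick, Doemeland and Grunau \cite{DDoG} showed that a minimiser in the symmetric class exists for all $\varepsilon\ge0$ if $\alpha\ge\alpha_m\approx1.895$. This is the range in which a catenoid spanning the circles has no more area than the two discs.

Two questions remain. Does the symmetry ansatz produce the true minimiser? And is the minimiser unique? The second question is Problem~(9) in \cite[Section~6]{DDoG}, where it is described as completely open even within the symmetric class.

Few results point in this direction, since a fourth order equation offers no comparison principle on which a reflection argument like Schoen's \cite{Schoen} could be based. Palmer \cite{Palmer} and Dall'Acqua \cite{DallAcqua} proved uniqueness theorems in which the Willmore surface is part of a sphere or a plane. The papers \cite{EichmannKoeller,Mandel} study the evenness of the profile under the assumption of rotational symmetry, and \cite{EichmannNon} shows that Willmore surfaces of revolution need not be determined by their Dirichlet data. For $\varepsilon=1/(4\alpha^2)$ the cylinder is the only minimiser in the symmetric class \cite{Scholtes}. For this one value of $\varepsilon$, its minimality among connected surfaces can be deduced, by attaching hemispheres, from the recent mean width inequality of Topping \cite{Topping} and Miura \cite{Miura}. Non-axisymmetric shapes of compressed membranes between two rings are studied in \cite{LPJ}.

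We answer both questions for $\alpha\ge\alpha_m$. Our main result, Theorem~\ref{thm:main}, says the following.

\begin{quote}\itshape
For every $\alpha\ge\alpha_m$ and every $\varepsilon\ge0$, the functional $\He$ has exactly one minimiser among all compact immersed surfaces with the given Dirichlet data. It is a surface of revolution whose profile is an even solution of \eqref{bvp}.
\end{quote}

To our knowledge this is new also for the Willmore functional. Corollary~\ref{cor:area} gives the same conclusion for Willmore minimisers with prescribed area in an interval of areas. Theorem~\ref{thm:sharp} shows that $\alpha_m$ cannot be replaced by a smaller number.

Section~\ref{sec:background} fixes the setting. In Section~\ref{sec:calibration} we bound $\He$ from below by an anisotropic area functional, by completing a square with a vector field. This device underlies Simon's monotonicity formula \cite{Simon}. Here the field is adapted to a solution of \eqref{bvp}, so that nothing is lost on that solution. It remains to calibrate the solution for the anisotropic functional. For the area functional, the dilations of a catenoid form a classical field of extremals, cf.\ \cite{GH}. The dilations of a Helfrich surface are not extremals, and in Section~\ref{sec:dilation} we introduce a correction which compensates for this. Sections~\ref{sec:large} and~\ref{sec:small} carry out the construction for large and for small $\varepsilon$. The theorems follow in Section~\ref{sec:main}, and Section~\ref{sec:outlook} lists open problems. The elementary estimates are collected in the appendix. All constants there can be checked by hand.

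\section{Geometric background}\label{sec:background}

We use cylindrical coordinates $(x,r,\varphi)$ with the frame $e_x,e_r,e_\varphi$, and we put
$$
\Gamma_\pm:=\{x=\pm1,\ r=\alpha\},\qquad\lambda:=4\varepsilon,\qquad\Lambda:=\lambda\alpha^2 .
$$
The class $\Sa$ consists of all immersions $f\in C^1\cap W^{2,2}(M,\mathbb R^3)$ of compact surfaces $M$ such that $f$ maps $\partial M$ diffeomorphically onto $\Gamma_+\cup\Gamma_-$ and has outer unit conormal $n=\pm e_x$ along $\Gamma_\pm$. The surface $M$ may be disconnected or non-orientable. Rotating graphs around the $x$-axis embeds the class
$$
N_\alpha:=\{u\in H^2(-1,1):\ u\text{ even},\ u>0,\ u(\pm1)=\alpha,\ u'(\pm1)=0\}
$$
of \cite{DDoG} into $\Sa$.

Let $w_c(x):=c\cosh(x/c)$. Let $c_m$ solve $2/c=1+e^{-2/c}$ and put $\alpha_m:=w_{c_m}(1)$, so that $1/c_m=0.6392\ldots$ and $\alpha_m=1.8950\ldots$ For $\alpha\ge\alpha_m$ we define $c\ge c_m$ by $w_c(1)=\alpha$ and write $v_\alpha:=w_c$. Then
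\begin{equation}\label{numbers}
\tfrac1\alpha\le0.528,\quad\tanh\tfrac1c\le0.565,\quad\arctan\sinh\tfrac1c\le0.6,\quad\tfrac\alpha c=\cosh\tfrac1c\le1.212 .
\end{equation}
We need the following classical fact, see \cite[Chapter~8, Section~4.3]{GH} or \cite[Theorem~6]{DDoG}.
\begin{enumerate}[label=(G)]
\item Among the Lipschitz curves in $\{r\ge0\}$ which join $(-1,\alpha)$ to $(1,\alpha)$, the area of revolution is minimised by $v_\alpha$ if $\alpha\ge\alpha_m$. In particular, $\mathscr A(v_\alpha)\le2\pi\alpha^2$, with equality for $\alpha=\alpha_m$. If $\alpha<\alpha_m$, the only minimiser is the Goldschmidt curve, which generates the two discs and a piece of the axis.
\end{enumerate}

For a smooth, even, positive profile $u$ we write
$$
\theta:=\arctan u',\quad\sigma:=\sin\theta,\quad C:=\cos\theta,\quad T:=(C,\sigma),\quad N:=(-\sigma,C).
$$
We use the parameter $s:=\int_0^x\diff\xi/u(\xi)$, the derivative $\partial:=\diff/\diff s=u\diff/\diff x$, and the scale invariant quantities
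$$
m:=\frac{2uH}C=1-\partial\theta,\qquad\mu:=\lambda u^2,\qquad\beta:=\mu+m(m-2)C^2 .
$$
Catenoids, cylinders and spheres have $m\equiv0$, $1$ and $2$, respectively. Further, let
$$
W:=\int_0^sm^2C\diff s,\qquad A:=\int_0^s\frac{u^2}C\diff s,\qquad E:=\lambda A+W+2m\sigma .
$$
If $u\in N_\alpha$, then $\He(u)=\pi E|_{x=1}$. The position of the graph relative to the origin is described by
$$
z:=\frac xu,\qquad\omega:=C-z\sigma,\qquad\bar\omega:=\sigma+zC,\qquad g:=z-\sigma\omega .
$$
One has $\partial z=\omega/C$, $C\bar\omega=z+\sigma\omega$ and $C\omega+\sigma\bar\omega=1$. If $\omega>0$, we also set
$$
p:=\frac{C\partial m-m\sigma}\omega,\qquad q:=\frac{C\partial m-2m\sigma}\omega .
$$
Differentiating $E$ gives
\begin{equation}\label{dE}
C\partial E=\mu+2m+2p\sigma\omega-m^2C^2 .
\end{equation}

The next lemma expresses the Helfrich equation as a balance of forces. The first integral $F$ appears in another form in \cite[Appendix~B]{DDoG}.

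\begin{lemma}\label{lem:system}
The profile $u$ solves the differential equation in \eqref{bvp} if and only if there is a function $V$ with
\begin{equation}\label{system}
2C^3\partial m=uV-\sigma\beta,\qquad u\,\partial V=\beta/C .
\end{equation}
In this case there is a constant $F$ with
\begin{equation}\label{first}
u(FC+V\sigma)=2\mu-\beta ,
\end{equation}
and wherever $\omega>0$ we have
\begin{equation}\label{second}
2\lambda A=\mu\bar\omega+2p\omega^2C+2mzC-m^2Cg .
\end{equation}
\end{lemma}

\begin{proof}
Let a dot denote differentiation with respect to arclength, and define
$$
(F,V):=\frac{2\mu-\beta}u\,T+4u\dot HN .
$$
Since $2u^2\dot H=C^2\partial m+m(m-2)C\sigma$, the second component of this definition is the first equation in \eqref{system}. Using $\dot T=\dot\theta N$ and $\dot\theta=C/u-2H$, one finds
$$
(\dot F,\dot V)-(0,\beta/u^2)=4u\big(\Delta_SH+2H(H^2-K)-2\varepsilon H\big)N .
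$$
As $C\neq0$, this proves the equivalence, the constancy of $F$ and \eqref{first}. It follows that the arclength derivative of $Fx+Vu$ is $2\lambda u$, so that $Fx+Vu=2\lambda A$. On the other hand, $Fx+Vu=(2\mu-\beta)\bar\omega+4u^2\dot H\omega$, which is the right hand side of \eqref{second}.
\end{proof}

\section{Lower bounds via calibrations}\label{sec:calibration}

Let $f\in\Sa$, let $\nu$ be a local unit normal, and let $\vec h:=\Delta_ff$, so that $|\vec h|=2|H|$. For a locally Lipschitz vector field $X$, the divergence theorem and $|\vec h+(X\cdot\nu)\nu|^2\ge0$ yield
\begin{equation}\label{square}
4\mathscr W(f)+2\int_{\partial M}X\cdot n\ \ge\int_M\big(2\operatorname{div}_fX-(X\cdot\nu)^2\big)\diff S .
\end{equation}
For $X=Z(x,r)e_r$ the boundary term vanishes. In terms of the unit vector $\tau:=(\nu\cdot e_r,-\nu\cdot e_x,\nu\cdot e_\varphi)$ we obtain
\begin{equation}\label{lower}
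4\He(f)\ge\int_M\Psi\diff S,
\end{equation}
where
$$
\Psi:=\lambda|\tau|^2+\frac{2Z}r(\tau_1^2+\tau_2^2)+2Z_r(\tau_2^2+\tau_3^2)+2Z_x\tau_1\tau_2-Z^2\tau_1^2 .
$$
We regard $\mathbb R^2$ as the subspace $\tau_3=0$. On a surface of revolution, $\tau=\pm T$.

\begin{lemma}\label{lem:degree}
Let $\Phi(x,r)$ be locally Lipschitz on $\{r\ge0\}$ with $\Phi(x,0)=0$ and $\Phi(\pm1,\alpha)=\pm E_1$, where $E_1>0$. Let $f$ be a $C^1$ immersion of a compact surface $M$ which maps $\partial M$ diffeomorphically onto $\Gamma_+\cup\Gamma_-$. Then the Jacobian $J\ge0$ of $(\Phi,\varphi)\circ f$ satisfies $\int_MJ\diff S\ge4\pi E_1$.
\end{lemma}

\begin{proof}
The map $\psi:=(\max\{\Phi,0\}e^{i\varphi})\circ f$ from $M$ to $\mathbb C$ is continuous. It sends one boundary component once around the circle of radius $E_1$ and the other one to $0$. If it omitted a point $\zeta$ with $0<|\zeta|<E_1$, then $(\psi-\zeta)/|\psi-\zeta|:M\to\mathbb S^1$ would have odd degree on $\partial M$, which is impossible. The same applies to $-\Phi$. Hence the image of $(\Phi,\varphi)\circ f$ contains $\{0<|\Phi|<E_1\}\times\mathbb R/2\pi\mathbb Z$, and the area formula gives the claim.
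\end{proof}

Let $Z$ and $\Phi$ be locally Lipschitz on $\{r\ge0\}$ and zero on the axis. Assume that $\{r>0\}$ is covered by finitely many closed pieces, on each of which $Z$ and $\Phi$ are restrictions of $C^1$ functions. We say that $(Z,\Phi)$ \emph{calibrates} $u\in N_\alpha$ on a set $U\subset\{r\ge0\}$ if the following two conditions hold.
\begin{enumerate}[label=(C\arabic*)]
\item $\Phi(\pm1,\alpha)=\pm\He(u)/\pi$.
\item On each piece, at all points of $U$ with $r>0$ and for all unit vectors $\tau$,
$$
|\Phi_x\tau_1+\Phi_r\tau_2|\le r\Psi .
$$
The inequality is strict unless $(x,r)$ lies on the graph of $u$, or $x=0$ and $\tau=\pm(1,0,0)$.
\end{enumerate}

\begin{lemma}\label{lem:calibration}
Let $u$ be calibrated on $U$, and let $f\in\Sa$ satisfy $(x,r)\circ f\in U$. Then $\He(f)\ge\He(u)$. Equality holds only if $f$ is a diffeomorphism onto the surface of revolution $\Sigma$ generated by $u$.
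\end{lemma}

\begin{proof}
The preimage of the axis is a null set. Almost everywhere on the preimage of a piece, the chain rule holds with the derivatives belonging to that piece. Thus $J=|\Phi_x\tau_1+\Phi_r\tau_2|/r\le\Psi$ almost everywhere, and the inequality follows from \eqref{lower} and Lemma~\ref{lem:degree}.

The points at which $f$ meets the plane $x=0$ transversally form a null set. Hence equality implies that $f$ takes values in $\Sigma$ almost everywhere, and then everywhere. Being an immersion which maps $\partial M$ to $\partial\Sigma$, the map $f$ is then a covering of $\Sigma$. It has one sheet because it is injective on $\partial M$.
\end{proof}

For small $\varepsilon$ we shall calibrate only on a bounded set. The next lemma shows that this suffices.

\begin{lemma}\label{lem:confine}
Let $\alpha\ge\alpha_m$ and $\Lambda\le6$. If the energy of $f\in\Sa$ does not exceed the energy $\pi/\alpha+4\pi\alpha\varepsilon$ of the cylinder, then $(x,r)\circ f$ takes values in
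$$
U_\Lambda:=\{|x|\le1,\ 0\le r\le\alpha/(0.868-0.007\Lambda)\}.
$$
\end{lemma}

\begin{proof}
Let $\Phi$ be the signed distance from $\{x=0\}$ for the degenerate metric $r^2(\diff x^2+\diff r^2)$. Then $J\le1$, and $\Phi(1,\alpha)=\mathscr A(v_\alpha)/4\pi$ by (G). Lemma~\ref{lem:degree} gives $\mathscr A(f)\ge\mathscr A(v_\alpha)$. With $\xi=1/c$ we have
$$
\frac{4\pi\alpha-\mathscr A(v_\alpha)}{4\pi\alpha^2}=\frac\xi{\cosh\xi}-\frac12\Big(\frac\xi{\cosh^2\xi}+\tanh\xi\Big).
$$
The derivative of this function is $(1-\xi\tanh\xi)(\cosh\xi-1)/\cosh^2\xi>0$, so its value is at most $1/\alpha_m-1/2\le0.028$. Consequently
\begin{equation}\label{Wsmall}
\mathscr W(f)\le4\pi(0.132+0.007\Lambda)<2\pi .
\end{equation}
Let $y_0\in f(M)\setminus(\Gamma_+\cup\Gamma_-)$ have coordinates $(x,r)$. We insert the field $X(y)=4(y-y_0)/\max\{|y-y_0|,\varrho\}^2$ into \eqref{square} and let $\varrho\searrow0$. This gives the known Li--Yau inequality with boundary (cf.\ \cite{Simon,NovagaPozzetta}),
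$$
4\pi\le\mathscr W(f)+2\int_{\partial M}\frac{(f-y_0)\cdot n}{|f-y_0|^2}.
$$
With $a=1\mp x$, the integral over $\Gamma_\pm$ equals $2\pi\alpha a\,[(a^2+r^2-\alpha^2)^2+4\alpha^2a^2]^{-1/2}$. This is at most $\pi\min\{1,\alpha/r\}$, and it is nonpositive if $a\le0$. Thus $\mathscr W(f)\ge4\pi(1-\alpha/r)$, and $\mathscr W(f)\ge2\pi$ if $|x|\ge1$. The claim follows from \eqref{Wsmall}.
\end{proof}

\section{Construction of calibrations via dilations}\label{sec:dilation}

Let $u\in N_\alpha$ be a smooth solution of \eqref{bvp} with $\omega>0$. Then $z$ is strictly increasing. Every point of the cone $\mathcal K:=\{r\ge\alpha|x|,\ r>0\}$ therefore has a unique representation
$$
(x,r)=t\,(\xi,u(\xi)),\qquad t>0,\quad|\xi|\le1 .
$$
From now on all quantities attached to $u$ are evaluated at $\xi$. We take $Z$ even and $\Phi$ odd in $x$, so that only $x\ge0$ has to be considered. Outside $\mathcal K$, both functions are always continued independently of $x$. There we put $t=r/\alpha$ and $\xi=1$.

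Let $Y:=u^2\nabla\Phi/r$. Since $\Psi$ is even in $\tau$, the inequality in (C2) amounts to $Y\cdot\tau\le u^2\Psi$ for all unit vectors $\tau$. With $e:=(z,1)$ we have in $\mathcal K$
\begin{equation}\label{dPhi}
\diff\Phi=t\,(Y\cdot e)\diff t+t^2\,\frac{Y\cdot T}C\diff s .
\end{equation}
For the quadratic form $\mathcal M:=u^2\Psi$ in $\tau$ we define
$$
P:=\mathcal M(T),\qquad Y^0:=\nabla\mathcal M(T)-PT,\qquad B:=\mathcal M-\tfrac P2|\cdot|^2 .
$$
Then $B$ plays the role of the Weierstrass excess function:
\begin{equation}\label{excess}
\mathcal M(\tau)-Y^0\cdot\tau=B(\tau-T)\qquad\text{for }|\tau|=1 .
\end{equation}

Our ansatz contains an odd $C^1$ function $G(\xi)$, which will be chosen later:
\begin{equation}\label{ansatz}
Z:=\frac{tm}u,\qquad\Phi:=t^2\big(E+dW-d^2G\big),\qquad\text{where }d:=1-t^2 .
\end{equation}
It satisfies (C1). We abbreviate
\begin{align*}
k&:=C\partial G,\\
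D_d&:=4W+(4-6d)G-m^2Cg,\\
L_d&:=\big(dk\,(1,-z)-D_dN\big)/\omega,\\
\mathcal P_q(\eta)&:=(\mu-2p\sigma\omega)|\eta|^2+4q(\eta_1\eta_2-z\eta_2^2-z\eta_3^2),\\
B_d(\eta)&:=\tfrac12\mathcal P_q(\eta)+m(|\eta|^2+2\eta_2^2)+\tfrac{1-d}2\,m^2(C^2|\eta|^2-2\eta_1^2).
\end{align*}

\begin{lemma}\label{lem:ansatz}
For the ansatz \eqref{ansatz} the following holds.
\begin{enumerate}[label=\alph*)]
\item In $\mathcal K$ we have $u^2\Psi-Y\cdot\tau=\mathcal B_d(\tau-T,d)$, where the quadratic form
$$
\mathcal B_d(\eta,y):=B_d(\eta)+y\,L_d\cdot\eta+ky^2,\qquad(\eta,y)\in\mathbb R^3\times\mathbb R,
$$
depends affinely on the parameter $d$.
\item Outside $\mathcal K$ and for $r\le\alpha$ we have $Y=(0,Y_2)$ and
\begin{align*}
Y_2&=2E+(4d-2)W+d(4-6d)G,\\
\alpha^2\Psi&\ge(\mu+4m)\tau_2^2+(\mu+2m-m^2)(1-\tau_2^2).
\end{align*}
\end{enumerate}
\end{lemma}

\begin{proof}
In $\mathcal K$, the quotient $Z/r=m/u^2$ is a function of $z=x/r$ with derivative $q/u^2$. Hence
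$$
\mathcal M(\tau)=(\mu+2m)|\tau|^2+2m\tau_2^2+2q(\tau_1\tau_2-z\tau_2^2-z\tau_3^2)-t^2m^2\tau_1^2 .
$$
This gives $P=\mu+2m+2p\sigma\omega-t^2m^2C^2$ and $B=B_d$. By \eqref{dE} and \eqref{second},
\begin{align*}
Y^0\cdot T&=P=C\partial E+d\,m^2C^2,\\
Y^0\cdot e&=\mu\bar\omega+2p\omega^2C+2mzC+4m\sigma-t^2m^2Cg=2(E-W)+d\,m^2Cg .
\end{align*}
On the other hand, \eqref{dPhi} yields
$$
Y\cdot T=C\partial E+d\,m^2C^2-d^2k,\qquad Y\cdot e=2E+(4d-2)W+d(4-6d)G .
$$
The vectors $(1,-z)/\omega$ and $N/\omega$ form the basis dual to $T,e$. Thus $Y^0-Y=dL_d$ and $L_d\cdot T=dk$, and a) follows from \eqref{excess}. Outside $\mathcal K$, the formula for $\mathcal M$ holds with $0$ in place of $q$, and $Y_2=\partial_t\Phi/t$. This gives b).
\end{proof}

In particular, (C2) holds at a point of $\mathcal K$ with $\xi>0$ if $\mathcal B_d$ is positive definite. At $\xi=0$ our choices of $G$ give $k=0$ and $L_d=0$, and there it suffices that $B_d$ is positive definite.

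\section{Large weight factors}\label{sec:large}

In this section $\alpha\ge\alpha_m$ and $\Lambda\ge6$, so that $\lambda c^2\ge4.08$ by \eqref{numbers}. According to \cite[Theorem~7]{DDoG}, whenever $\alpha\ge\alpha_m$ and $\lambda c^2\ge1$, the functional $\He$ has a minimiser $u$ in $N_\alpha$ which is smooth, solves \eqref{bvp} and satisfies
\begin{equation}\label{DDGbounds}
0\le u'\le v_\alpha',\qquad v_\alpha\le u\le\alpha\qquad\text{in }[0,1].
\end{equation}
We fix such a function $u$ and put
$$
\delta:=\max\{m-1,0\},\qquad\Theta:=\int_0^sm\diff s=s-\theta,\qquad\omega_0:=1-0.528\,\sigma-0.548\,\sigma^2 .
$$

\begin{lemma}\label{lem:large}
The following estimates hold in $[0,1]$.
\begin{enumerate}[label=\alph*)]
\item $0\le\sigma\le0.565$, $C\ge0.825$, $\mu\ge4.08$, $z\le0.528$, $z\le s\le\min\{0.6,\,1.1375z\}$, and $\omega\ge\omega_0\ge1-0.84\sigma$.
\item The functions $m$ and $mC$ are positive and increasing. Moreover, $0\le q\le p$, $0\le g\le z\omega$, $W\le mC\Theta$ and $\Theta\le s\min\{m,1\}$.
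\item $2p\omega C^2\le\mu(0.565-\sigma)$.
\item $m(m-2)\le\mu(0.175-0.41\sigma^2)$, $\delta^2+m\le0.4\mu$ and $m^2\le0.534\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) Since $u'/u\le v_\alpha'/v_\alpha$, we have
$$
1\le\frac sz=\int_0^1\frac{u(x)}{u(yx)}\diff y\le\int_0^1\frac{\cosh(1/c_m)}{\cosh(y/c_m)}\diff y\le0.6\,\alpha_m\le1.1375 .
$$
The other bounds follow from \eqref{numbers} and \eqref{DDGbounds}, because $x/v_\alpha$ is increasing, $\int_0^1\diff x/v_\alpha=\arctan\sinh\frac1c$ and $1-C=\sigma^2/(1+C)$.

b) We first show that $m(0)>0$, using the gluing idea of \cite[Lemma~2]{DDoG}. Observe that $H$ solves a linear second order equation and does not vanish identically, as $u'(\pm1)=0$. Since $\partial_aw_a(x)>0$ for $a\ge c$, the equation $u(x)=w_{a(x)}(x)$ defines a smooth function $a\ge c$ with $a(1)=c$.

Suppose that $a'(x_1)=0$ for some $x_1\in(0,1)$. Replacing $u$ by $w_{a(x_1)}$ on $[-x_1,x_1]$ then gives an element of $N_\alpha$. By (G) and scaling its area is not larger, and its Willmore energy is strictly smaller. This contradicts minimality. So $a$ is decreasing, and $u\le w_{u_0}$ with $u_0:=u(0)$. Hence $0\le u''(0)\le1/u_0$, that is, $0\le m(0)\le1$. Since $H'(0)=0$, we cannot have $m(0)=0$.

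Next, let $Q:=2C^2\omega q$. By \eqref{system}, $Q=uV-\sigma(\mu+m(m+2)C^2)$ and
$$
\partial Q=-m\tan\theta\;Q+mC\big[\mu-4C^2+(1-3\sigma^2)m(m+2)\big],\qquad Q(0)=0 .
$$
We have $\mu>4$ and $3\sigma^2<1$. As long as $m>0$, it follows that $Q\ge0$, which means $C\partial m\ge2m\sigma$. Therefore $m$ is positive and increasing throughout, $0\le q\le p$, and $\partial(mC)\ge m\sigma(1+m)\ge0$. The bounds on $W$ and $\Theta$ follow.

Define $\vartheta\in[0,0.6]$ by $\tan\vartheta=\sinh(x/u_0)$. From $(uC)'=m\sigma\ge0$ we get $C\ge u_0/u\ge\cos\vartheta$, so that $\theta\le\vartheta$. Then $z\ge(x/u_0)\cos\vartheta\ge\sin\vartheta\cos\vartheta\ge\sigma C$, which gives $g\ge0$. Finally, $g\le z\omega$ follows from $z(1-\omega)\le0.45\sigma\le\sigma\omega$.

c) At $x=0$, \eqref{first} gives $F\ge\lambda u_0$. Let $\bar V:=\lambda u_0\tan\vartheta$, so that $\bar V'=\lambda/\cos\vartheta$. By \eqref{system} and \eqref{first}, $CV'=2\lambda-(FC+V\sigma)/u$. Using $u\le u_0/\cos\vartheta$, we obtain
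$$
(V-\bar V)'+\frac{\tan\theta}u(V-\bar V)\le\frac\lambda C\Big(2-\cos(\vartheta-\theta)-\frac{\cos\theta}{\cos\vartheta}\Big).
$$
The bracket is convex in $\theta\in[0,\vartheta]$ and nonpositive at both end points. Hence
\begin{equation}\label{Vbound}
V\le\lambda u_0\sinh(x/u_0)\le\lambda c\sinh(x/c),\qquad uV\le0.565\,\mu .
\end{equation}
Now c) follows from $2p\omega C^2=uV-\sigma(\mu+m^2C^2)$.

d) From $\partial m\ge0$ we have $uV\ge\sigma\beta$, and $uF\ge0.825\mu$. So \eqref{first} gives $(1+\sigma^2)\beta\le(2-0.825C)\mu$, that is, $(1+\sigma^2)m(m-2)\le\mu(1-0.825/C)$. This implies the first bound.

Furthermore, $uV(1-C^3)\le0.565\mu\cdot\frac32\sigma^2\le\sigma(\mu-1)\le\sigma\beta$. Thus \eqref{system} yields $2m'\le V$. Integrating \eqref{Vbound} and using $m(0)\le1$, we find $\delta\le0.106\lambda c^2\le0.106\mu$. Altogether,
$$
\mu\ge\max\{4.08,\ \delta/0.106,\ (\delta^2-1)/0.175\}.
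$$
We use these three bounds for $\delta\le0.435$, for $0.435\le\delta\le2.3$ and for $\delta\ge2.3$, respectively. They give $\delta^2+\delta+1\le0.4\mu$, which implies the second bound. The third one follows from $m^2\le\frac43(\delta^2+m)$.
\end{proof}

\begin{proposition}\label{prop:large}
If $\alpha\ge\alpha_m$ and $\Lambda\ge6$, then $u$ is calibrated on the whole half-plane $\{r\ge0\}$.
\end{proposition}

\begin{proof}
\emph{Step 1: the part $t\le1$ of $\mathcal K$.} For $t\le1$ we use \eqref{ansatz} with
\begin{equation}\label{Glarge}
G:=G_1+G_2,\qquad G_1:=\int_0^s\delta^2C\diff s,\qquad G_2:=\int_0^z3mz^2\diff z .
\end{equation}
Since $m$ and $\delta/m$ are increasing, we have $G_1\le(\delta/m)^2W$ and $G_2\le mz^3$. Condition (C2) follows from Lemma~\ref{lem:ansatz}\,a) and Lemma~\ref{lem:formlarge} in the appendix.

\emph{Step 2: the part $t\le1$ outside $\mathcal K$.} Here all quantities are evaluated at $\xi=1$, where $m\ge1$. By \eqref{DDGbounds}, the graph of $v_\alpha$ lies in the region of Step~1. We apply Lemma~\ref{lem:degree} and the divergence theorem to this catenoid, on which $H=0$:
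$$
4\pi E\le\int\Psi\diff S\le\lambda\mathscr A(v_\alpha)+8\pi m\tanh\tfrac1c .
$$
Now $\mathscr A(v_\alpha)\le2\pi\alpha^2$ gives $2E\le\mu+2.26m$. Moreover, $E\ge W$, $W\le0.6m$ and $G\le0.75m$. For $0\le d\le1$, Lemma~\ref{lem:ansatz}\,b) therefore gives $|Y_2|\le\mu+3.46m$.

This bound is smaller than $\mu+4m$. It is also smaller than $2(\mu+2m-m^2)$, because $\mu\ge2.5(m^2-m+1)>2m^2-0.54m$. Since $a\tau_2^2+b(1-\tau_2^2)\ge\frac12\min\{a,2b\}(1+\tau_2^2)$ for $a,b>0$, condition (C2) holds strictly.

\emph{Step 3: the region $t\ge1$.} Here we put $Z:=m/u$. Outside $\mathcal K$ we let $\Phi:=E|_{\xi=1}$. Then (C2) holds there, because $\alpha^2\Psi\ge\mu-m^2>0$. In $\mathcal K$ we have
$$
\mathcal M(\tau)=\mu|\tau|^2-m^2\tau_1^2+\tfrac2t\big[m(\tau_1^2+\tau_2^2)+p(\tau_1\tau_2-z\tau_2^2-z\tau_3^2)\big].
$$
Hence $P=\mu-m^2C^2+\frac2t(m+p\sigma\omega)>0$ and
\begin{align*}
2B(\eta)={}&(1-\tfrac1t)\big[\mu|\eta|^2+m^2(C^2|\eta|^2-2\eta_1^2)\big]\\
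&+\tfrac1t\big[\mathcal P_p(\eta)+m^2(C^2|\eta|^2-2\eta_1^2)+2m(\eta_1^2+\eta_2^2-\eta_3^2)\big].
\end{align*}
The first bracket is nonnegative because $m^2(1+\sigma^2)<\mu$. In the second one, the variable $\eta_3$ decouples. The $(\eta_1,\eta_2)$-part is nonnegative by \eqref{P2} below. By \eqref{P3}, the coefficient of $\eta_3^2$ is at least $0.362\mu-C^{-2}>0$. So $B\ge0$. It follows that $\mathcal M$ is positive definite and, by \eqref{excess}, that $|Y^0\cdot\tau|\le\mathcal M(\tau)$.

The $1$-form which corresponds to $Y^0$ as in \eqref{dPhi} is $a\diff t+b\diff s$, where
$$
a=t(\mu\bar\omega-m^2Cg)+2m\bar\omega+2p\omega^2C,\qquad b=t^2P/C>0 .
$$
At $t=1$ we have $b=\partial E$ by \eqref{dE} and $a=2\lambda A+2m\sigma$ by \eqref{second}. Hence $\partial_tb-\partial a$, which is affine in $t$, vanishes at $t=1$. Using
$$
\partial(\mu\bar\omega)=2\mu/C-\mu m\omega,\qquad\partial(Cg)=\omega\big(4\sigma^2+m(1-3\sigma^2)\big),
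$$
we obtain for $t>1$
\begin{align*}
\frac{\partial_tb-\partial a}{t-1}&=\mu m\omega-2m^2C+\partial(m^2Cg)\\
&\ge m^2C\big[(2.5+4\sigma^2)(1-0.64\sigma)-2\big]>0 .
\end{align*}
Here we used $g\,\partial m\ge0$, $\mu\ge2.5m$ and $\omega/C\ge1-0.64\sigma$.

The form is thus not closed, but it has a suitable integrating factor. Let $s_1:=s|_{\xi=1}$. For $s_0\in[0,s_1]$, let $\chi(t,s_0)$ solve $\chi_t=-(a/b)(t,\chi)$ with $\chi(1,s_0)=s_0$. We have $a=0$ at $s=0$ and $a>0$ at $s=s_1$. So $\chi$ exists for all $t\ge1$, stays in $[0,s_1]$ and satisfies $\chi_{s_0}>0$. At the point with coordinates $(t,\chi(t,s_0))$ we define $\Phi:=E|_{s=s_0}$. At the remaining points, where $s>\chi(t,s_1)$, we let $\Phi:=E|_{\xi=1}$. This is continuous across all interfaces.

On the second of these two pieces $Y=0$. On the first one,
$$
Y=\frac{b(1,s_0)}{b(t,\chi)\,\chi_{s_0}}\;Y^0,\qquad\frac{\diff}{\diff t}\big(b(t,\chi)\,\chi_{s_0}\big)=(\partial_tb-\partial a)\,\chi_{s_0}.
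$$
The factor in front of $Y^0$ therefore lies in $(0,1)$ for $t>1$. This proves (C2).
\end{proof}

\section{Small weight factors}\label{sec:small}

For $\Lambda\le6$ the solution is close to the cylinder, and we construct it directly.

\begin{lemma}\label{lem:small}
Let $\alpha\ge\alpha_m$ and $0\le\Lambda\le6$. Then \eqref{bvp} has a smooth solution $u\in N_\alpha$ such that in $[0,1]$
\begin{gather*}
0.9909\le u/\alpha\le1.002,\qquad-0.0053\le\sigma\le0.0263,\qquad z\le0.528,\\
\omega\ge0.985,\qquad C/\omega\le1.015,\qquad0.87\le m\le\min\{1.26,\ 1.026+0.04\Lambda\},\\
-0.56z\le q\le\Lambda/4,\qquad W\le1.076z,\qquad z\le4W-m^2Cg\le3.65z .
\end{gather*}
In addition, $m\ge0.948$ if $\Lambda\le1.5$, and $q\ge0$ if $\Lambda\ge1.5$.
\end{lemma}

\begin{proof}
Consider pairs $(s_1,a)$, where $1/(2\alpha)\le s_1\le0.533$ and $a$ is a continuous function on $[0,s_1]$ with
$$
0.4\Lambda-0.54\le a\le0.5\Lambda-0.3 .
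$$
After rescaling $[0,s_1]$ to $[0,1]$, these pairs form a closed convex set. Given a pair, we solve $-\partial^2\theta=as$ with $\theta(0)=\theta(s_1)=0$, and we put
$$
m:=1-\partial\theta,\qquad u:=\alpha\exp\Big(-\int_s^{s_1}\tan\theta\diff s\Big),\qquad V:=\int_0^s\frac\beta{uC}\diff s .
$$
The image of the pair is defined by
$$
\hat s_1:=s_1\Big/\int_0^{s_1}u\diff s,\qquad\hat a:=\frac{uV-\sigma\beta}{2C^3s}.
$$

Let $a_+:=\max\{0.5\Lambda-0.3,0\}\le2.7$ and $a_-:=\max\{0.54-0.4\Lambda,0\}\le0.54$. The maximum principle gives
$$
-a_-\,s(s_1^2-s^2)/6\le\theta\le a_+\,s(s_1^2-s^2)/6 .
$$
This yields the bounds on $\sigma$ and $u$, and $-0.0256s\le\tan\theta\le0.0474a_+s$. Next,
$$
m-1=\frac1{s_1}\int_0^sa(y)y^2\diff y-\frac1{s_1}\int_s^{s_1}a(y)y(s_1-y)\diff y .
$$
For $a\equiv1$ and $s=\gamma s_1$, the two terms are $\gamma^3s_1^2/3$ and $(1-3\gamma^2+2\gamma^3)s_1^2/6$. Since $\gamma^3+(1-3\gamma^2+2\gamma^3)\le1$, we conclude that
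$$
-\max\{a_-/3,\,a_+/6\}\,s_1^2\le m-1\le\max\{a_+/3,\,a_-/6\}\,s_1^2 .
$$
This gives the stated bounds on $m$. More precisely, $|m-1|\le0.256$ always, and $|m-1|\le0.052$ if $\Lambda\le1.5$.

It follows that $|\alpha^2\beta/u^2-(\Lambda-0.974)|\le0.045$. Hence
$$
2\hat a=(\Lambda-0.974)\varrho_1+\varrho_2\qquad\text{with }0.85\le\varrho_1\le1.04,\quad|\varrho_2|\le0.06 .
$$
So $\hat a$ obeys the same bounds as $a$. Also $1/(1.002\alpha)\le\hat s_1\le0.528/0.9909<0.533$. The map is continuous. It is compact because $V/s$ and $\theta/s$ are mean values of uniformly Lipschitz functions. Schauder's theorem provides a fixed point. For this fixed point, $x:=\int_0^su\diff s$ runs through $[0,1]$, and \eqref{system} holds with $\theta=V=0$ at $x=0$. By Lemma~\ref{lem:system}, the even extension of $u$ solves \eqref{bvp}.

We have $0.9909s\le z\le1.002s$, which gives the bounds on $\omega$. Then $z$ is increasing, so that $z\le1/\alpha$. The bounds on $q$ follow from
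$$
q=\frac C\omega(as-2m\tan\theta),\qquad-0.065s\le2m\tan\theta\le0.12a_+s .
$$
Finally, $W\le s-2\theta+\int_0^s(m-1)^2\diff s$. Treating $\Lambda\le1.5$ and $\Lambda\ge1.5$ (where $\theta\ge0$) separately, we get $W\le1.066s\le1.076z$. Together with $W\ge0.75z$ and $0.658z\le m^2Cg\le1.63z$, this proves the last claim.
\end{proof}

\begin{proposition}\label{prop:small}
The solution of Lemma~\ref{lem:small} is calibrated on $U_\Lambda$.
\end{proposition}

\begin{proof}
We use \eqref{ansatz} with $G:=z^3$. In $U_\Lambda\cap\mathcal K$ we have $t=r/u$ and $tz=x/u$. By Lemma~\ref{lem:small},
\begin{equation}\label{trange}
t^2\le1.352+0.024\Lambda<1.5,\qquad tz\le0.533 .
\end{equation}
So (C2) follows there from Lemma~\ref{lem:formsmall} in the appendix.

In $U_\Lambda\setminus\mathcal K$ we have $r\le\alpha$ and $\lambda A\le0.53\Lambda$. Lemma~\ref{lem:ansatz}\,b) gives
$$
|Y_2|=|2\lambda A+4dW+d(4-6d)G|\le1.06\Lambda+2.38<\Lambda+3
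$$
and $\alpha^2\Psi\ge\Lambda+0.93+2.55\tau_2^2>(\Lambda+3)|\tau_2|$. This is (C2).
\end{proof}

\section{Symmetry and uniqueness of minimisers}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $\alpha\ge\alpha_m$ and $\varepsilon\ge0$. There is a smooth solution $u_\varepsilon\in N_\alpha$ of \eqref{bvp} such that
$$
\He(f)\ge\He(u_\varepsilon)\qquad\text{for all }f\in\Sa .
$$
Equality holds if and only if $f$ is a diffeomorphism onto the surface of revolution generated by $u_\varepsilon$. In particular, $\He$ has exactly one minimiser in $N_\alpha$.
\end{theorem}

\begin{proof}
For $\Lambda\ge6$ we combine Proposition~\ref{prop:large} with Lemma~\ref{lem:calibration}. For $\Lambda<6$, Proposition~\ref{prop:small} and Lemmas~\ref{lem:calibration} and~\ref{lem:confine} prove the claim for every $f$ whose energy does not exceed that of the cylinder. This includes the cylinder itself, so all other $f$ satisfy $\He(f)>\He(u_\varepsilon)$.
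\end{proof}

As a consequence we identify the minimisers for the problem with an area constraint, of the type considered in \cite{dLPR}, for our boundary data.

\begin{corollary}\label{cor:area}
Let $\alpha\ge\alpha_m$, and let $u_0$ be the Willmore minimiser from Theorem~\ref{thm:main}. If $\mathscr A(v_\alpha)<a\le\mathscr A(u_0)$, then $\mathscr W$ has, up to reparametrisation, exactly one minimiser in $\{f\in\Sa:\mathscr A(f)=a\}$. It is generated by one of the profiles $u_\varepsilon$.
\end{corollary}

\begin{proof}
By Lemmas~\ref{lem:large} and~\ref{lem:small}, the $u_\varepsilon$ are bounded in $C^3$ and bounded away from zero, locally uniformly in $\varepsilon$. Limits of minimisers are minimisers, so uniqueness implies that $\varepsilon\mapsto u_\varepsilon$ is continuous in $C^2$. By \cite[Corollary~3]{DDoG}, $u_\varepsilon\to v_\alpha$ in $W^{1,1}$ as $\varepsilon\to\infty$. Hence $\mathscr A(u_\varepsilon)=a$ for some $\varepsilon$, and Theorem~\ref{thm:main} applies.
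\end{proof}

The range of $\alpha$ in Theorem~\ref{thm:main} is optimal.

\begin{theorem}\label{thm:sharp}
If $0<\alpha<\alpha_m$, then $\inf_{\Sa}\He<\inf_{N_\alpha}\He$ for all sufficiently large $\varepsilon$.
\end{theorem}

\begin{proof}
Otherwise there are a sequence $\varepsilon\to\infty$ and profiles $u=u^{(\varepsilon)}\in N_\alpha$ with $\He(u)\le\inf_{\Sa}\He+\pi$. Put $R:=u/C=(u^2+(uu')^2)^{1/2}$. Comparison with two discs with rounded edges gives $\limsup\int_0^1R\diff x\le\alpha^2/2$.

We have $\min u\to0$. Otherwise a subsequence of the graphs would have bounded length and converge to an area minimising curve which avoids the axis, contradicting (G). Hence $\int_0^1|uu'|\diff x\to\alpha^2/2$ and $\int_0^1(R-|uu'|)\diff x\to0$. With $\varrho:=\min_{[1/2,1]}u$ we have
$$
\int_{1/2}^1R\diff x\ge\Big(\frac{\varrho^2}4+\Big(\int_{1/2}^1|uu'|\diff x\Big)^2\Big)^{1/2},
$$
so that $\varrho\to0$. Since this integral is also at least $(\alpha^2-\varrho^2)/2$, the function $I(\xi):=\int_0^\xi R\diff x$ satisfies $I(1/2)\to0$.

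For $\xi\in[\frac14,\frac12]$ we replace the part $|x|<\xi$ of the surface by two tangent spherical caps. They have radius $R(\xi)$ and total energy at most $\pi(8+2\lambda R(\xi)^2)$, and the new surface belongs to $\Sa$. Since $2H=1/R-\sigma'$, the removed part has energy at least
$$
\pi\Big(\int_0^\xi\Big(\frac1R+\lambda R\Big)\diff x-2\Big)\ge\pi\Big(\frac{\sqrt{2\lambda}}4+\frac\lambda2I(\xi)-2\Big).
$$
For large $\lambda$, the choice of $u$ therefore forces $I\le4(I')^2$ on $[\frac14,\frac12]$. This gives $I(1/2)\ge1/256$, a contradiction.
\end{proof}

\section{Summary \& outlook}\label{sec:outlook}

For $\alpha\ge\alpha_m$ and all $\varepsilon\ge0$, the restriction to even graphs of revolution loses nothing, and the minimiser is unique. The properties established in \cite{DDoG} for this range, such as the convergence to the catenoid, are therefore properties of the absolute minimiser. For $\alpha<\alpha_m$ and large $\varepsilon$ it pays to cut the surface into two parts. Theorem~\ref{thm:sharp} does not say that rotational symmetry is broken, and our results concern minimisers only. The following problems remain open here.
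\begin{enumerate}[label=(\arabic*)]
\item $\alpha<\alpha_m$: Are minimisers among \emph{connected} surfaces rotationally symmetric? Our calibration does not detect connectedness.
\item $\varepsilon=0$: Does Theorem~\ref{thm:main} hold for every $\alpha>0$?
\item Does Theorem~\ref{thm:main} remain true for competitors in $\mathbb R^n$?
\item Which other clamping angles, and which spontaneous curvatures, admit a calibration of this kind?
\end{enumerate}

\appendix
\section{Estimating the quadratic forms}

We use two elementary facts. First, for $b_1,b_2>0$ the form $b_1\eta_1^2+b_2\eta_2^2+y(l_1\eta_1+l_2\eta_2)+ky^2$ is positive definite if and only if
\begin{equation}\label{crit}
l_1^2/b_1+l_2^2/b_2<4k .
\end{equation}
Second, since $\mathcal B_d$ is affine in $d$, it is positive definite for $0\le d\le1$ as soon as this holds for $d=0$ and $d=1$.

\begin{lemma}\label{lem:P}
In the situation of Section~\ref{sec:large}, let $0\le\hat q\le p$. Then
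\begin{align}
\tfrac12\mathcal P_{\hat q}(\eta)&\ge(\delta^2+m)\big[(\tfrac14+\tfrac12\sigma)\eta_1^2+\tfrac56\sigma\eta_2^2\big],\label{P1}\\
\mathcal P_{\hat q}(\eta)+m^2(C^2|\eta|^2-2\eta_1^2)&\ge0.14\max\{\delta^2-1,0\}\,|\eta|^2,\label{P2}\\
\mathcal P_{\hat q}(0,0,1)&\ge0.362\,\mu .\label{P3}
\end{align}
\end{lemma}

\begin{proof}
Put $\varrho:=2\hat q/(0.565\mu)$ and $\varrho':=1-\varrho-2p\sigma\omega/\mu$. Since $z\le0.528$,
$$
\mathcal P_{\hat q}\ge\mu\big(\varrho\,\mathcal Q+\varrho'|\eta|^2\big),\qquad\mathcal Q:=\eta_1^2+1.13\,\eta_1\eta_2+0.403(\eta_2^2+\eta_3^2).
$$
We have $\omega\le1$ and $\omega C^2\ge1-0.528\sigma-1.5\sigma^2$. Hence Lemma~\ref{lem:large}\,c) gives
$$
1-\varrho'\le\frac{(1-\sigma/0.565)(1+0.565\sigma)}{1-0.528\sigma-1.5\sigma^2}\le1-\tfrac23\sigma .
$$
The last step follows from $0.01-0.148\sigma+\sigma^2\ge0$. It shows in particular that $2p\le0.565\mu$. Using also $\sigma(0.565-\sigma)\le0.1C^2$, we arrive at
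$$
\varrho'\ge\tfrac23\sigma,\qquad\varrho+\varrho'\ge\max\{1-0.565\sigma,\ 0.9\}.
$$
This proves \eqref{P3}.

Note that $(1.13/2)^2<0.32$. From $0.8\cdot0.403>0.32$ we get $\mathcal Q\ge0.2\eta_1^2$. Therefore $\mathcal P_{\hat q}\ge\mu[(0.2+0.4\sigma)\eta_1^2+\frac23\sigma\eta_2^2]$, and \eqref{P1} follows from $\mu\ge2.5(\delta^2+m)$.

For \eqref{P2}, let $\gamma:=m^2/(\mu(\varrho+\varrho'))\le0.594$. Then $(0.94-\gamma)(0.343+\gamma)>0.32$, so that
$$
\mathcal Q+\gamma(\eta_2^2-\eta_1^2)\ge0.06|\eta|^2,\qquad|\eta|^2+\gamma(\eta_2^2-\eta_1^2)\ge0.406|\eta|^2 .
$$
Since $C^2|\eta|^2-2\eta_1^2\ge\eta_2^2-\eta_1^2-\sigma^2|\eta|^2$, the left hand side of \eqref{P2} is at least
$$
\mu(0.054+0.23\sigma-0.534\sigma^2)|\eta|^2\ge0.14\mu(0.175-0.41\sigma^2)|\eta|^2\ge0 .
$$
The claim follows from Lemma~\ref{lem:large}\,d), as $m(m-2)=\delta^2-1$ for $m\ge1$.
\end{proof}

\begin{lemma}\label{lem:formlarge}
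In the situation of Section~\ref{sec:large}, let $G$ be given by \eqref{Glarge} and let $0\le d\le1$. Then $B_d$ is positive definite for $\xi\in[0,1]$, and $\mathcal B_d$ is positive definite for $\xi\in(0,1]$.
\end{lemma}

\begin{proof}
By \eqref{P1} and \eqref{P2}, $B_d\ge m|\eta|^2$. Now let $\xi>0$. We have $k=k_1+k_2$ with $k_1=\delta^2C^2$ and $k_2=3mz^2\omega$. Put $\kappa:=1/\omega_0$. Then
$$
1+2\sigma^2\le\kappa\le1.9,\qquad1/\omega\le\kappa ,
$$
where the first inequality follows from $0.528-1.452\sigma+1.056\sigma^2\ge0$.

We begin by estimating $D^*:=4W-(m^2-\delta^2)Cg$. By Lemma~\ref{lem:large}\,b), $m\Theta/s\le m^2-\delta^2\le2m$. Using also $g\ge z-\sigma$ and Lemma~\ref{lem:large}\,a), we get
\begin{align*}
D^*&\le m\frac\Theta s(4s-g)\le m\Big(1-\frac\sigma s\Big)(4s-z+\sigma)\le m\Big(3.55z-2\sigma-\frac{\sigma^2}{0.6}\Big)\\
&\le mz(3.55-3.78\sigma-3.15\sigma^2)\le mz(6.6\omega_0-3.05).
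\end{align*}
Together with $g\le z\omega$, this gives
\begin{equation}\label{Dstar}
-2\le\frac{D^*}{mz\omega}\le6.6-3.05\kappa .
\end{equation}

\emph{The case $d=0$.} By \eqref{P2} and $(N\cdot\eta)^2\le\frac13(1+2\sigma^2)(\eta_1^2+3\eta_2^2)$,
$$
B_0(\eta)\ge\Big(\frac{3m}\kappa+0.07\max\{\delta^2-1,0\}\Big)(N\cdot\eta)^2 .
$$
It suffices to show that $D_0^2/(4k\omega^2)$ is smaller than the bracket. We write $D_0=(4G_1-\delta^2Cg)+(D^*+4G_2)$ and use
$$
\frac{(a_1+a_2)^2}{k_1+k_2}\le\frac{a_1^2}{k_1}+\frac{a_2^2}{k_2}.
$$
If $\delta=0$, the first part is absent. From \eqref{Dstar} and $G_2\le mz^3$ we obtain $|D^*+4G_2|\le mz\omega(6.6-1.93\kappa)$. Since $\kappa(6.6-1.93\kappa)\le5.643$,
$$
\frac{(D^*+4G_2)^2}{4k_2\omega^2}\le\frac{m\kappa}{12}(6.6-1.93\kappa)^2\le\frac{2.66\,m}\kappa .
$$
For the first part we use $G_1\le\delta^2C\Theta/m$, $\Theta\le0.6-\sigma\le0.6\,\omega_0^{3/2}$ and $\delta^2\le\frac4{27}m^3$:
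$$
\frac{(4G_1-\delta^2Cg)^2}{4k_1\omega^2}\le\max\Big\{\frac{4\delta^2\Theta^2}{m^2\omega^2},\ \frac{\delta^2z^2}4\Big\}\le\frac{0.22\,m}\kappa+0.07\max\{\delta^2-1,0\}.
$$
As $2.66+0.22<3$, the claim follows.

\emph{The case $d=1$.} Here
$$
L_1=\delta^2C\,(1+\sigma^2,\,-\sigma C)+mz\,(3z+j\sigma,\,-3z^2-jC),\qquad j:=\frac{D^*-2G}{mz\omega},
$$
and \eqref{P1} gives
$$
B_1(\eta)\ge\delta^2\big[(\tfrac14+\tfrac12\sigma)\eta_1^2+\tfrac56\sigma\eta_2^2\big]+m\big[(\tfrac54+\tfrac12\sigma)\eta_1^2+3\eta_2^2+\eta_3^2\big].
$$
Accordingly we split $\mathcal B_1$ into a part with the factor $\delta^2$ and a part with the factor $m$, and we apply \eqref{crit} to each. The first part is nonnegative because
$$
\frac{(1+\sigma^2)^2}{1+2\sigma}+0.3\sigma\le\frac{1+1.32\sigma}{1+2\sigma}+0.3\sigma\le1 .
$$
The second part is positive definite if
\begin{equation}\label{last}
\frac{(3z+j\sigma)^2}{1.25+0.5\sigma}+\frac{(3z^2+jC)^2}3<\frac{12}\kappa .
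\end{equation}
Since $G_1\le W$, we have $j\ge-2-2z^2\kappa\ge-3.07$. For $j\le0$, the left hand side of \eqref{last} is therefore at most $1.74^2/1.25+3.07^2/3<5.6<12/1.9$.

Let $j>0$, so that $j\le6.6-3.05\kappa\le3.55$. Then
$$
(j\sigma)^2\le\tfrac12j^2(\kappa-1)\le j^2(3.55-j)/6.1<1.05^2 .
$$
With $a:=j\sigma\in[0,1.05]$, the first term in \eqref{last} is at most $(1.584+a)^2/(1.25+a/7.1)\le5$. With $b:=7.44-3.05\kappa$ we have $\kappa b\le4.538$, so the second term is at most $b^2/3\le1.513\,b/\kappa$. The sum is at most $11.26/\kappa+0.386$, which is smaller than $12/\kappa$ for $\kappa\le1.9$.
\end{proof}

\begin{lemma}\label{lem:formsmall}
Let $u$ be as in Lemma~\ref{lem:small}, let $G=z^3$, and assume \eqref{trange}. Then $B_d$ is positive definite for $\xi\in[0,1]$, and $\mathcal B_d$ is positive definite for $\xi\in(0,1]$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:small} and $p\sigma\omega=q\sigma\omega+m\sigma^2$,
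$$
\tfrac12\mu-p\sigma\omega-\tfrac12t^2m^2\sigma^2\ge0.484\Lambda-0.01 .
$$
If $0\le q\le\Lambda/4$, then
$$
0.484\Lambda|\eta|^2+2q(\eta_1\eta_2-z\eta_2^2-z\eta_3^2)\ge0.19\Lambda\eta_1^2 .
$$
If $-0.56z\le q<0$, which occurs only when $m\ge0.948$, then
$$
2q(\eta_1\eta_2-z\eta_2^2-z\eta_3^2)\ge-0.1\eta_1^2-0.57\eta_2^2 .
$$
In both cases $B_d\ge b_1\eta_1^2+b_2\eta_2^2+0.86\eta_3^2$, where
$$
b_1=m-\tfrac12t^2m^2+0.19\Lambda-0.11,\qquad b_2=2.26+0.44t^2 .
$$
Furthermore, $k=3z^2\omega$ and $L_d=z(l_1,-l_2)$ with
$$
l_1=3dz+j\sigma,\qquad l_2=3dz^2+jC,\qquad j=\frac1\omega\Big(\frac{4W-m^2Cg}z+(4-6d)z^2\Big).
$$
By \eqref{crit} it suffices to show that $l_1^2/b_1+l_2^2/b_2<12\cdot0.985=11.82$, for $d=1$ and for all admissible $d\le0$.

For $d=1$ we have $b_1\ge0.83$, $0\le j\le3.71$, $|l_1|\le1.69$ and $|l_2|\le3.98$. The sum is less than $10.5$.

Let $d\le0$, so that $b_2\ge2.7$. The function $b_1$ is concave in $m$ and decreasing in $t$. To bound it from below we insert $t^2=1.352+0.024\Lambda$ and either $m=0.87$ or $m=1.026+0.04\Lambda$. Both resulting functions of $\Lambda$ are concave and exceed $0.2$ at $\Lambda=0$ and at $\Lambda=6$. So $b_1\ge0.2$. From \eqref{trange} we get $|d|z\le0.218$ and $0\le j\le5.06$, hence $|l_1|\le0.69$. Moreover,
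$$
0\le l_2\le3.705+(4.06+3.09|d|)z^2\le3.705+4.06\,t^2z^2\le4.86 .
$$
The sum is less than $11.2$.
\end{proof}

\end{document}
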